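\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{bm}

\begin{document}

\title{Measuring Topological Numbers of Multiband Insulators from Linked Vortex Lines}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
After a quench of a two-band insulator, the Chern number of the final Hamiltonian appears as the linking number of two curves in the $[k_x,k_y,t]$ space. We extend this relation to any number $N$ of bands and any filling, without flattening the spectrum. The Chern number is a signed sum of $2N-3$ linking numbers between vortex lines, all visible in the tomography of one quench from a thermal state. The formula is exact, allows topological initial bands, and tolerates errors of an explicit size that is independent of $N$. For a sudden quench it holds whenever, at each momentum, the energy spreads of the filled and of the empty bands are smaller than the gap, and we prove that this threshold is sharp. A hyperbolic-secant pulse in place of the sudden switch removes the restriction on the spectrum. With time-reversal symmetry, half of the same link gives the Kane-Mele invariant.
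\end{abstract}

\maketitle

Momentum-resolved tomography lets cold atom experiments follow the Bloch states of a lattice gas after a quench \cite{tomo,vortices}. Unitary evolution conserves the Chern number of the state \cite{Rigol}, but the final Hamiltonian still leaves a quantized trace. For two bands and a trivial initial state, Wang, Zhang, Chen, Yu and Zhai showed that the inverse images of two points of the Bloch sphere form a link whose linking number is the final Chern number $C_\text{f}$ \cite{Wang}. This link has been observed \cite{Tarnowski}. For two bands and an initial Chern number $C_\text{i}$, the link gives $C_\text{f}-C_\text{i}$ modulo $2C_\text{i}$ \cite{Chen}, and the winding number of a loop unitary gives $C_\text{f}-C_\text{i}$ itself \cite{HuZhao}; see also Ref.~\cite{Ma}.

With $N\geq3$ bands two obstacles appear. The space of Fermi seas has trivial $\pi_3$, so there is no Hopf invariant. The motion is also quasiperiodic, so no rescaling of time closes it into a loop. The closest earlier result, by Wu, Yang and Li \cite{Wu}, extends the loop unitary to $N$ bands by rescaling time separately for each band. That replaces the actual evolution by that of a flattened Hamiltonian, and the authors note that their integral need not be an integer otherwise. Schemes based on band-inversion surfaces treat Dirac-type Hamiltonians, including $Z_2$ phases, and certain layered models \cite{BIS}. Other recent schemes work with the eigenvectors of the final Hamiltonian \cite{Yi,Asapanna}.

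In this letter we show that the actual evolution of a multiband insulator contains a link that measures its Chern number. We find the exact range of spectra for which a sudden quench suffices, give a pulsed protocol with no such restriction, and obtain the $Z_2$ invariant of a general time-reversal symmetric insulator. We get around the first obstacle by following a full ordered set of states, as in the $N$-band Hopf insulator \cite{Lapierre}. We get around the second by showing that a very rough revival already closes the vortex lines.

\textit{Statement of the Scheme.} Let $H({\bf k})$ be a smooth periodic $N\times N$ final Hamiltonian with energies $E_1\leq\dots\leq E_N$, and let $P({\bf k})$ project onto the lowest $r$ bands. Define
\begin{gather}
\Delta=E_{r+1}-E_r>0,\qquad W=E_N-E_1,\nonumber\\
w=\max(E_r-E_1,\;E_N-E_{r+1}).
\end{gather}
These quantities compare energies at the same ${\bf k}$. Bands may cross within the filled or the empty group. The Chern number is
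\begin{equation}
C_\text{f}=\frac{1}{2\pi i}\int_\text{BZ} d^2k\;\text{Tr}\,P[\partial_xP,\partial_yP].
\end{equation}
With this sign, the overlap $\langle v|u\rangle$ of two bands has $C(u)-C(v)$ zeros, counted with their vorticity \cite{Kohmoto}.

The initial Hamiltonian has isolated bands $v_1({\bf k}),\dots,v_N({\bf k})$ with Chern numbers $c_1,\dots,c_N$. The gas starts in a state in which these bands have decreasing occupations, for instance a thermal state. After an evolution $U$, the eigenvectors of the one-body density matrix are $\psi_j=Uv_j$, up to phases. One may instead use $N-1$ ground-state quenches with fillings $1,\dots,N-1$. We consider two protocols.

(A) \emph{Sudden quench.} Here $U=e^{-iHt}$, and we assume $w<\Delta$ at every ${\bf k}$. We record $t=\theta\,T({\bf k})$ for $0\leq\theta\leq1$, where $T$ is any smooth function with
\begin{equation}
\pi/\Delta<T<\min(\pi/w,\;3\pi/W). \label{window}
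\end{equation}
Such a $T$ exists because $W\leq\Delta+2w<3\Delta$.

(B) \emph{Pulse.} Let $\mu$ lie in the gap, let $h=H-\mu$, and let $g>0$ be the distance from $\mu$ to the spectrum. Nothing is assumed about $w$. The atoms start in a second internal state, in which they do not tunnel and all $N$ orbitals have energy $\mu$. This state is coupled to the lattice of interest, orbital by orbital, with amplitude $\Omega(t)=\tau^{-1}\text{sech}(t/\tau)$. All atoms return, having undergone
\begin{equation}
U=-(1-i\tau h)(1+i\tau h)^{-1}. \label{Cayley}
\end{equation}
We record $\tau=\theta T$ for $0\leq\theta\leq1$, with any $T>1/g$.

Step 1 below shows that in both protocols
\begin{equation}
U({\bf k},\theta)=e^{i\chi}\,e^{-iR({\bf k},\theta)}\left(1-P+e^{2\pi i\theta}P\right), \label{form}
\end{equation}
where $\chi({\bf k},\theta)$ is a real scalar and $R$ is Hermitian, with
\begin{equation}
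R({\bf k},0)=0,\qquad \kappa\equiv\max_{\bf k}\|R({\bf k},1)\|<\pi/2. \label{kappa}
\end{equation}

Now form the determinants
\begin{equation}
D_j=\det\big[\langle v_a|\psi_b\rangle\big]_{a,b\leq j},\qquad D_0=1,
\end{equation}
and let $B_j$ be $D_j$ with the row $v_j$ replaced by $v_{j+1}$. Thus $D_j$ is the Loschmidt amplitude of the Fermi sea with $j$ particles, and $B_j$ is the amplitude for promoting its top particle by one level. Let $\Gamma_j$ and $\Lambda_j$ be the vortex lines $D_j=0$ and $B_j=0$ in the $[k_x,k_y,\theta]$ space, directed along $\nabla\text{Re}\times\nabla\text{Im}$. They do not depend on the phases of the $\psi_b$. Define
\begin{align}
L_j&=\text{lk}(\Gamma_j,\Lambda_j)-\text{lk}(\Gamma_j,\Gamma_{j-1})\nonumber\\
&=\frac{1}{2\pi}\oint_{\Gamma_j}d\arg\frac{B_j}{D_{j-1}}. \label{Lj}
\end{align}
Here $\text{lk}(\Gamma_j,\cdot)$ counts signed crossings through a surface bounded by $\Gamma_j$. We fix a momentum ${\bf k}_0$ and require this surface to avoid the line ${\bf k}={\bf k}_0$. Correspondingly, the integral uses a gauge for the $v_j$ that is smooth away from ${\bf k}_0$. We take the integral as the definition, so $\Lambda_j$ need not be smooth. If all $c_j$ vanish, ${\bf k}_0$ plays no role.

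We call the data \emph{regular} if each $D_j$ vanishes transversally, and $\Gamma_j$ meets neither $\Gamma_{j-1}$ nor the line ${\bf k}={\bf k}_0$. This costs nothing. By the parametric transversality theorem \cite{GP}, replacing $\psi_b$ by $A\psi_b$ in the analysis gives regular data for almost every constant matrix $A$ near the identity.

\textbf{Theorem 1 (Chern number).} Let $U$ satisfy Eqs.~(\ref{form}) and (\ref{kappa}). Let the measured vectors be $\psi_b=\tilde Uv_b$, where $\tilde U$ is smooth, gives regular data, and obeys $\|\tilde U-U\|<\cos\kappa$ everywhere. Then the $\Gamma_j$ are closed curves and
\begin{equation}
\sum_{j=1}^{N-1}L_j=C_\text{f}-\sum_{j=1}^{N}(n_j-n_{j-1})\,c_j. \label{main}
\end{equation}
The integer $n_j$ refers to the single momentum ${\bf k}_0$. It is the winding number of the minor $D_j$ along the path $\theta\mapsto e^{-i\chi}\tilde U({\bf k}_0,\theta)$, closed by straight segments to the identity.

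For trivial initial bands the right side is simply $C_\text{f}$. In protocol (A), if the initial and final filled subspaces agree at ${\bf k}_0$, it is $C_\text{f}-C_\text{i}$ with $C_\text{i}=c_1+\dots+c_r$.

\textbf{Theorem 2 (sharp threshold).} Fix $N\geq3$, $0<r<N$, an integer $c$, and any momentum-independent initial one-body density matrix. There are two final Hamiltonians with the same spectrum, with $w=\Delta$, and with Chern numbers $c$ and $0$, whose sudden quenches give the same density matrix at all ${\bf k}$ and all $t$.

Hence no analysis of such a quench can be guaranteed to work once $w<\Delta$ is relaxed to $w\leq\Delta$, even if the spectrum is known.

For the third result, let $N=2q$ and $r=2m$ with $0<m<q$. Suppose $\Theta H({\bf k})\Theta^{-1}=H(-{\bf k})$ for a constant antiunitary $\Theta$ with $\Theta^2=-1$, and let $k_x,k_y$ have period $2\pi$. Choose $T$ even in ${\bf k}$, and choose constant initial orbitals with $v_{N+1-j}=\Theta v_j$ for $j\leq q$, as in a strong Zeeman field. Both protocols then obey
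\begin{equation}
U(-{\bf k})=U({\bf k})^{\#},\qquad U^{\#}\equiv\Theta U^\dag\Theta^{-1}. \label{TR}
\end{equation}

\textbf{Theorem 3 ($Z_2$ invariant).} Suppose $U$ is regular, or replace it by a sufficiently close regular unitary family obeying Eq.~(\ref{TR}). The components of $\Gamma_q$ come in pairs exchanged by ${\bf k}\to-{\bf k}$. Let $\gamma$ contain one component from each pair. With $s=\sin k_x+i\sin k_y$, the Kane-Mele invariant \cite{KM} is
\begin{equation}
\nu=\sum_{j=1}^{q-1}L_j+\frac{1}{2\pi}\oint_\gamma d\arg\frac{s\,B_q}{D_{q-1}}\pmod 2. \label{Z2}
\end{equation}

The factor $s$ adds the linking of $\gamma$ with the vertical lines at the four time-reversal invariant momenta (TRIM). No spin conservation, inversion symmetry or Dirac form is assumed.

\textit{Examples to Illustrate the Link.} For $N=2$ we have $w=0$, and $T=2\pi/\Delta$ gives $\kappa=0$. The curves $\Gamma_1$ and $\Lambda_1$ are the inverse images of the two poles, so Eq.~(\ref{main}) contains the link of Ref.~\cite{Wang}. Since $c_2=-c_1$ and $n_2=1$, it reads $L_1=C_\text{f}-(2n_1-1)C_\text{i}$. The integer $n_1$ thus fixes the ambiguity found in Ref.~\cite{Chen}.

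Next take $N=3$, constant initial orbitals, and $H=-\Delta|u\rangle\langle u|$. With $z=e^{i\Delta t}$ and $p_j=\sum_{a\leq j}|u_a|^2$, one finds
\begin{equation}
D_j=1+(z-1)p_j,\qquad B_j=(z-1)\,u_{j+1}u_j^*.
\end{equation}
So $\Gamma_j$ is the boundary of the region $p_j>1/2$ in the plane $t=\pi/\Delta$, and $\Lambda_j$ consists of static vortices. Let $(\xi_1,\xi_2)$ be the lower band of the Haldane model with Chern number one. Each component then has one zero, at opposite valleys. Take
\begin{equation}
u=(\xi_1\cos\alpha,\;\xi_2,\;\xi_1\sin\alpha).
\end{equation}
For $0<\alpha<\pi/4$, $\Gamma_2$ is empty and $\Gamma_1$ encloses the zero of $\xi_2$, so $(L_1,L_2)=(1,0)$. For $\pi/4<\alpha<\pi/2$, $\Gamma_1$ is empty and $\Gamma_2$ encloses the zero of $\xi_1$, so $(L_1,L_2)=(0,1)$. The two-band rule, which uses $L_1$ alone, would report a transition at $\alpha=\pi/4$ although the gap stays open. The sum is correct on both sides. Theorem 1 says that it remains correct when the two upper bands are split by any amount less than $\Delta$.

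\textit{Mathematical Proof of the Linking Formula.} The proof has five steps.

Step 1: We establish Eqs.~(\ref{form}) and (\ref{kappa}). In protocol (A), the eigenvalues of $TH+2\pi P$ differ from one another by at most
\begin{equation}
\max(wT,\;2\pi-\Delta T,\;WT-2\pi)<\pi.
\end{equation}
There is therefore a smooth real $\epsilon({\bf k})$ for which $R_1=TH+2\pi P-\epsilon$ has norm below $\pi/2$. We take $R=\theta R_1$ and $\chi=-\theta\epsilon$.

In protocol (B), each eigenvalue $\delta$ of $h$ gives a two-level problem $i\dot a=\Omega b$, $i\dot b=\Omega a+\delta b$. Substitution verifies the Rosen-Zener solution \cite{RZ}
\begin{equation}
a=\frac{i\delta\tau-\tanh(t/\tau)}{1+i\delta\tau},\qquad b=\frac{-i\,\text{sech}(t/\tau)}{1+i\delta\tau}.
\end{equation}
It starts from $a=1$ and ends with $b=0$, which proves Eq.~(\ref{Cayley}). Hence $U=-e^{-2i\arctan\tau h}$, and we take $\chi=\pi-\pi\theta$ and
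\begin{equation}
R=2\arctan(\theta Th)-\pi\theta\,\text{sgn}\,h.
\end{equation}
Then $\kappa=2\,\text{arccot}(Tg)<\pi/2$. The phase $\chi$ changes neither the vortex lines nor the $L_j$, and we now drop it.

Step 2: We extend the data to four dimensions. A complex vector bundle on a surface is a sum of line bundles. So $P=\sum_{a=1}^r|u_a\rangle\langle u_a|$ with smooth rank-one projectors, whose Chern numbers $C_a$ add up to $C_\text{f}$. Let $X=\text{BZ}\times[0,1]^2$, oriented by $(k_x,k_y,\lambda,\theta)$, and put
\begin{align}
M={}&e^{-i\lambda R}\Big[1-P+\sum_az_a|u_a\rangle\langle u_a|\Big]+\eta(\lambda)(\tilde U-U),\nonumber\\
z_a={}&1-\lambda^a+\lambda^ae^{2\pi i\theta}.
\end{align}
The cutoff $0\leq\eta\leq1$ has $\eta(1)=1$. It is supported so close to $\lambda=1$ that $M$ is invertible on its support, which is possible because $\|\tilde U-U\|<1$. The family $M$ has three properties.

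(i) On the face $\lambda=1$ it equals $\tilde U$.

(ii) On the faces $\lambda=0$, $\theta=0$ and $\theta=1$, the first term has Hermitian part at least $\cos\kappa$. So $M$ has positive Hermitian part there. The same then holds for each principal submatrix, and no minor $D_j$ of $M$ vanishes on these faces. In particular the $\Gamma_j$ are closed.

(iii) $M$ is singular only on the $r$ tori $\theta=1/2$, $\lambda=2^{-1/a}$, where its kernel is spanned by $u_a$. There $\partial_\lambda z_a<0$ and $\partial_\theta z_a=-i\pi$, so $z_a$ has a simple zero of positive orientation in the $(\lambda,\theta)$ plane.

Step 3: We attach a null vector to each vortex. Let $V_j({\bf k})$ be the span of $v_1,\dots,v_j$, with projector $\Pi_j$. The pairs consisting of a point of $X$ and a complex ray $[y]\subset V_j$ form an oriented manifold of dimension $2j+2$. In it define
\begin{equation}
Z_j=\{\Pi_jMy=0\},\qquad Y_j=\{\Pi_{j+1}My=0\},
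\end{equation}
for $j\leq N$ and $j\leq N-1$ respectively, with $Y_0$ empty. Since $y\neq0$, varying $M$ moves $My$ in every direction. After a small perturbation of $M$ in the interior of $X$, all these equations are therefore transversal \cite{GP}. Then $Z_j$ is a compact oriented surface and $Y_j$ is a finite set of signed points, with total $\#Y_j$. No point of $Y_j$ lies on $\partial X$, because it would require $D_j=D_{j+1}=0$.

On $Z_j$ consider
\begin{equation}
f_j=\frac{\langle v_{j+1}|My\rangle}{\langle v_j|y\rangle},\qquad j<N, \label{fj}
\end{equation}
which does not depend on the normalization of $y$. The numerator vanishes exactly on $Y_j$. The denominator vanishes when $y\in V_{j-1}$ and $\Pi_jMy=0$, that is, exactly on $Y_{j-1}$. In each case the two descriptions impose the same complex equations, so they assign the same signs. \emph{The poles of $f_j$ are thus the zeros of $f_{j-1}$.} (This pattern is related to the degree-three class of $SL_N$ in algebraic $K$-theory \cite{BD}, but we use no result from there.)

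Step 4: We apply the argument principle on $Z_j$. By (ii), its boundary lies in the face $\lambda=1$, over $\Gamma_j$. Near $\Gamma_j$ we have $D_{j-1}\neq0$, so we may set $\langle v_j|y\rangle=1$ and solve $\Pi_{j-1}My=0$ for $y$. Cramer's rule gives
\begin{equation}
\langle v_j|My\rangle=\frac{D_j}{D_{j-1}},\qquad \langle v_{j+1}|My\rangle=\frac{B_j}{D_{j-1}}.
\end{equation}
The frame $(\lambda,k_x,k_y,\theta)$ is positively oriented. Hence $\partial Z_j=\Gamma_j$ with its direction, and $L_j$ is the winding of $f_j$ along $\partial Z_j$.

Projecting $Z_j$ to the face $\lambda=1$ also shows that $\Gamma_j$ is a boundary. Removing the line ${\bf k}={\bf k}_0$ preserves the first homology of this face and kills the second. So the surfaces required in Eq.~(\ref{Lj}) exist, the linking numbers do not depend on them, and the two lines of Eq.~(\ref{Lj}) agree by Stokes' theorem.

Near ${\bf k}_0$, the gauge makes $v_j$ equal to $e^{-ic_j\varphi}$ times a smooth vector, where $\varphi$ is the polar angle. So $f_j$ has an additional vortex of charge $c_{j+1}-c_j$ at each point of $Z_j$ over ${\bf k}_0$, weighted by the sign of that point. We may take these points to be transversal and distinct from $Y_j$ and $Y_{j-1}$. Eliminating $y$ identifies them, with their signs, with the zeros of $D_j({\bf k}_0,\lambda,\theta)$ in the unit square. Their signed number is the winding of $D_j$ around the square. This is $n_j$, by (ii) and because matrices with positive Hermitian part form a convex set. Altogether,
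\begin{equation}
L_j=\#Y_j-\#Y_{j-1}+n_j(c_{j+1}-c_j). \label{telescope}
\end{equation}

Step 5: We evaluate the last term of the chain. By (iii), $Z_N=\{My=0\}$ consists of $r$ transversally cut, positively oriented copies of the Brillouin zone, on which $y=u_a$. The small perturbation of Step 3 only displaces them. The set $Y_{N-1}$ is the zero set of $\langle v_N|y\rangle$ on $Z_N$, so
\begin{equation}
\#Y_{N-1}=\sum_{a=1}^r(C_a-c_N)=C_\text{f}-rc_N.
\end{equation}
Property (iii) also gives $n_N=r$, and $n_0=0$. Summing Eq.~(\ref{telescope}) over $j=1,\dots,N-1$ yields Eq.~(\ref{main}).

Finally, suppose $P=\Pi_r$ at ${\bf k}_0$ in protocol (A). Then $\tilde U({\bf k}_0,\theta)e^{-2\pi i\theta\Pi_r}$ has positive Hermitian part for all $\theta$. Hence $n_j=\min(j,r)$, and the sum is $C_\text{f}-C_\text{i}$. This proves Theorem 1.

\textit{Proof of the Sharp Threshold.} Work in an eigenbasis of the initial density matrix, and first let $N-r\geq2$. On two of the orbitals take a Hamiltonian $h_2({\bf k})$ with flat bands at $0$ and $\Delta$, whose lower band has Chern number $c$. With a subscript for the multiplicity of a diagonal entry, set
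\begin{align}
H_1&=h_2\oplus\text{diag}(0_{r-1},\,\Delta_{N-r-2},\,2\Delta),\nonumber\\
H_2&=(h_2+\Delta)\oplus\text{diag}(0_{r},\,\Delta_{N-r-2}).
\end{align}
Both have the spectrum $(0_r,\Delta_{N-r-1},2\Delta)$, so $w=\Delta$. Their Chern numbers are $c$ and $0$. The difference $H_2-H_1$ is diagonal and commutes with $H_1$. The two evolutions therefore differ by a diagonal right factor, which commutes with the initial density matrix. For $r=N-1$, take the pair with filling one and Chern number $-c$, and reverse the sign of both Hamiltonians. This proves Theorem 2. Protocol (B) escapes it because the reference level compares the energies of decoupled orbitals.

\textit{Proof of the $Z_2$ Formula.} We show that Eq.~(\ref{Z2}) is well defined, check it for a reference model, and prove that it is invariant under deformation.

Step 1: Suppose $y\in V_q$ and $x=U({\bf k})y$ is orthogonal to $V_q$. Then $\Theta x\in V_q$, and by Eq.~(\ref{TR}), $U(-{\bf k})\Theta x=\Theta y$ is orthogonal to $V_q$. This defines an involution $\iota:({\bf k},[y])\mapsto(-{\bf k},[\Theta x])$ on the null vectors. Using $v_{q+1}=\Theta v_q$ in Eq.~(\ref{fj}), we find
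\begin{equation}
f_q\circ\iota=-1/f_q^*.
\end{equation}
Since $s$ is odd, the phase of $sf_q$ is invariant under $\iota$.

At a TRIM, Eq.~(\ref{TR}) gives $\langle\Theta y|Uy\rangle=0$ for every $y$. So $\Theta x$ is a second null vector, orthogonal to $y$. On a regular $\Gamma_q$ the null vector is unique, and hence $\Gamma_q$ avoids the TRIM.

Equation (\ref{TR}) also identifies $D_q(-{\bf k})$ with the complementary principal minor of $U({\bf k})$. Jacobi's identity then gives $D_q(-{\bf k})=\det U({\bf k})\,D_q({\bf k})^*$, so ${\bf k}\to-{\bf k}$ reverses the direction of $\Gamma_q$. An involution that reverses a circle has a fixed point, so no component is mapped to itself. The components are therefore paired, and the parity in Eq.~(\ref{Z2}) does not depend on the choice of $\gamma$.

Step 2: In both protocols $R$ commutes with $P$, and $\chi$ can be chosen even. We can thus scale $\chi$ and $R$ to zero while keeping Eq.~(\ref{TR}). Next we deform $P$, following Moore and Balents \cite{MB}. At the TRIM it lies in a connected quaternionic Grassmannian, and elsewhere in a simply connected complex one. So it can be deformed symmetrically to a constant $P_\uparrow\oplus P_\downarrow$, with $P_\uparrow$ of rank $m$ in $V_q$, on the boundary of a rectangle covering half the zone. Inside the rectangle its homotopy class is fixed by one Chern number. Any value of that number can be realized by varying $P_\uparrow$ alone, since $0<m<q$. Time reversal determines the other half of the zone.

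We arrive at a model that conserves $\Pi_q$, for which $\nu=C(P_\uparrow)$ modulo 2 \cite{KM,MB}. We perturb its two blocks slightly and symmetrically to make it regular. Here $D_q$ is the determinant of a unitary block, so $\gamma$ is empty. Theorem 1, applied to that block, gives $\sum_{j<q}L_j=C(P_\uparrow)$. Thus Eq.~(\ref{Z2}) holds for this model.

Step 3: Let $M$ on $X$ now denote this unitary deformation, with parameter $\lambda$. No $D_j$ vanishes at $\theta=0$ or $1$. Define $Z_j$ and $Y_j$ as before, and perturb by
\begin{equation}
M({\bf k})\to G(-{\bf k})^\#M({\bf k})G({\bf k})
\end{equation}
with unitary $G({\bf k},\lambda,\theta)$, which preserves Eq.~(\ref{TR}). Away from the TRIM this changes $M({\bf k})$ arbitrarily. At a TRIM, the matrices $G$ that fix $y$ move $My$ over the whole unit sphere orthogonal to $\Theta y$. For $y\in V_q$ the orthogonal complement of $\Theta y$ contains $V_q$. Hence the equations for $Z_1,\dots,Z_q$ and $Y_1,\dots,Y_{q-1}$ can be made transversal, both on $X$ and on the four planes over the TRIM. With $\lambda$ held fixed, the same perturbations show that regular symmetric families are dense.

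Over the four planes, $Z_q$ is then a finite set. By Step 1, any of its points would belong to a whole sphere of null rays, so this set is empty. Therefore $\iota$ acts freely on $Z_q$, and $s\neq0$ there. Away from the TRIM we can also keep the zeros and poles of $f_q$ apart, since a coincidence imposes $2q+2$ real conditions in $2q$ dimensions.

The argument that gave Eq.~(\ref{telescope}) shows that $\sum_{j<q}L_j$ changes by $\#Y_{q-1}$ between the two ends of the deformation. The quotient $Z_q/\iota$ is a compact surface, possibly non-orientable, bounded by the curves $\gamma$ at the two ends. The phase of $sf_q$ descends to it. As $\iota$ exchanges the zeros and poles of $f_q$, this phase has one unit vortex for each point of $Y_{q-1}$. A generic level curve of the phase has an even number of endpoints, so the boundary windings add up to $\#Y_{q-1}$ modulo 2. The two changes in Eq.~(\ref{Z2}) cancel modulo 2, which proves Theorem 3.

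\textit{Application to Experiments.} The vortex lines can be read directly from multiband tomography \cite{Kemp}. Consider the measured projector $\sum_{b\leq j}|\psi_b\rangle\langle\psi_b|$ in the basis $v_a$. Its leading $j\times j$ minor is $|D_j|^2$, and replacing row $j$ by row $j+1$ gives $B_jD_j^*$. For $N=2$ the latter is the coherence whose phase was mapped in Refs.~\cite{vortices,Tarnowski}. By the positivity argument in (ii), the curves $\Gamma_j$ are confined to $\pi/W\leq t\leq\pi/\Delta$ in protocol (A), and to $1/\|h\|\leq\tau\leq1/g$ in protocol (B). Arbitrarily short pulses are therefore not needed.

Where the phases of amplitudes are accessible, as in photonic lattices \cite{Asapanna}, protocol (B) needs no pulse. Its evolution is an exponentially weighted average of the sudden-quench amplitudes,
\begin{equation}
U=1-\frac{2}{\tau}\int_0^\infty dt\;e^{-t/\tau}e^{-iht}.
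\end{equation}
This is a resolvent at imaginary frequency, which connects the link to the Green's function form of the Chern number \cite{IM}. Here $\mu$ may depend on ${\bf k}$, so a direct gap suffices. The choice $T=2/g$ gives $\cos\kappa=3/5$. Truncating the integral at $t=6/g$ costs at most $2e^{-3}<1/10$, and an error $\varepsilon$ in $e^{-iht}$ costs at most $2\varepsilon$. Thus sudden-quench amplitudes recorded up to time $6/g$, with errors up to $1/4$ in operator norm, give the exact Chern number for any $N$ and any bandwidth.

The scheme has some costs. Choosing $T$ requires rough knowledge of the spectrum. A single thermal quench requires tomography fine enough to resolve the initial occupations. For topological initial bands, the integers $n_j$ require knowledge of $H$, or a phase-resolved measurement, at one momentum.

In summary, the linking number of the two-band quench is the first term of a sum that measures the Chern number for any number of bands, and half of the same link measures the $Z_2$ invariant. Our results assume translation symmetry and no interactions, and removing either assumption remains open.

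\end{document}
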